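\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sink}{Sink}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Sinkhorn limits and algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15B51, 11R04, 12F10, 14N10}

\begin{abstract}
  The \emph{Sinkhorn limit} of a positive square matrix is the doubly
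  stochastic matrix obtained by rescaling its rows and columns.
  Nathanson asked which numbers occur as entries of Sinkhorn limits of
  integer matrices. We show that every algebraic number in $(0,1)$
  occurs, and we determine which matrices occur as submatrices. We
  also prove the conjecture of Rowland and Wu that the entries for a
  generic $n\times n$ matrix have degree exactly
  $\binom{2n-2}{n-1}$. The Galois group is the full symmetric group,
  for all matrix sizes and all prescribed row and column sums.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Sinkhorn limits and main results}
Let $A=(a_{ij})$ be an $m\times n$ matrix that is \emph{positive},
i.e.\ has positive real entries. Fix \emph{margins} $r\in\R_{>0}^m$
and $c\in\R_{>0}^n$ with $\sum r_i=\sum c_j$. By a theorem of Sinkhorn
\cite{Sinkhorn1964,Sinkhorn1967}, exactly one matrix of the form
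$$\diag(x)\,A\,\diag(y),\qquad x\in\R_{>0}^m,\ y\in\R_{>0}^n,$$
has row sums $r$ and column sums $c$. It is the limit of the process
that alternately normalizes rows and columns, and is called the
\textbf{\textit{Sinkhorn limit}} $\Sink_{r,c}(A)$. We write $\Sink(A)$
when $m=n$ and all margins equal 1. Rescaling rows and columns
preserves the \emph{cross-ratios}
$a_{ij}a_{i'j'}/(a_{ij'}a_{i'j})$ of a matrix.

If $A$ has integer entries, then the entries of $\Sink(A)$ are
algebraic numbers, and for $n\ge2$ they lie in $(0,1)$. Nathanson
asked which algebraic numbers arise in this way, and in particular for
an example of one in the unit interval that does not. This is Problem
(4) in the lists of open problems in
\cite{NathansonArithmetic,NathansonExplicit}. Our first result solves
the problem, for whole submatrices as well as for single entries.

\begin{thm}\label{thm:Entries}
  For a positive $k\times l$ matrix $B$, the following are equivalent.
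  \begin{enumerate}
  \item[(i)] $B$ is a submatrix of $\Sink(A)$ for some positive
    integer $n\times n$ matrix $A$ with $n>\max(k,l)$.
  \item[(ii)] The entries of $B$ are algebraic, its cross-ratios are
    rational, and its row and column sums are less than 1.
  \item[(iii)] For every sufficiently large $n$, $B$ is a submatrix of
    $\Sink(A)$ for some symmetric positive integer $n\times n$ matrix
    $A$.
  \end{enumerate}
  In particular, every algebraic number in $(0,1)$ is an entry of the
  Sinkhorn limit of a positive integer matrix.
\end{thm}

Our second result describes the entries when the size is fixed and $A$
is typical. Rowland and Wu \cite[Sec.~1]{RowlandWu} conjectured that
for $n\times n$ matrices they generically have degree
$\binom{2n-2}{n-1}$, and proved this for $n=3$. The corresponding
upper bound is now known, see Section \ref{sec:Earlier}. We prove
equality, and we find the Galois group.

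\begin{thm}\label{thm:Galois}
  Let $m,n\ge2$, fix positive rational margins $r,c$, and put
  $N=\binom{m+n-2}{m-1}$. As an algebraic function of $A$, each entry
  of $\Sink_{r,c}(A)$ has degree exactly $N$ and Galois group
  $\mathfrak{S}_N$, over both $\Q(a_{ij})$ and $\C(a_{ij})$.

  Moreover, for all but $O(H^{mn-1/2}\log H)$ of the $H^{mn}$ matrices
  with entries in $\{1,\ldots,H\}$, the minimal polynomial over $\Q$
  of each entry of $\Sink_{r,c}(A)$ has degree $N$ and Galois group
  $\mathfrak{S}_N$.
\end{thm}

Nathanson also asked for explicit formulas for $\Sink_{r,c}(A)$. By
Theorem \ref{thm:Galois}, for $2\le m\le n$ a general formula in
radicals exists exactly when $m=2$ and $n\le4$.

In Section \ref{sec:Reformulation} we view the Sinkhorn limit as one
branch of the inverse of a cross-ratio map, whose degree we compute on
$\P^{m-1}\times\P^{n-1}$. Section \ref{sec:ProofEntries} proves
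Theorem \ref{thm:Entries} by choosing the scaling factors first and
the matrix afterwards. The main ingredient is an identity for the
trace form of a number field (Proposition \ref{prop:Trace}).

The proof of Theorem \ref{thm:Galois}, in Section
\ref{sec:ProofGalois}, has three steps. We show that the monodromy of
the cross-ratio map is 2-transitive (Claim \ref{claim:Pairs}). We then
use Cauchy matrices to find a critical point (Claim
\ref{claim:Nonempty}). Finally we show that a general critical value
gives a transposition (Claim \ref{claim:Transposition}). Section
\ref{sec:Analysis} considers how large the matrix in Theorem
\ref{thm:Entries} has to be.

\begin{rem}
  One might expect the positivity of $A$ to restrict the Galois
  conjugates of an entry. This happens for the spectral radius, where
  the numbers arising from primitive nonnegative integer matrices are
  exactly the Perron numbers \cite{Lind1984}. Theorem
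  \ref{thm:Entries} says that matrix scaling imposes no such
  restriction.
\end{rem}

\subsection{Earlier approaches to computing Sinkhorn limits}\label{sec:Earlier}

\subsubsection{Direct computation}
For a $2\times2$ matrix with cross-ratio
$\kappa=a_{11}a_{22}/(a_{12}a_{21})$, the top left entry of $\Sink(A)$
is $\sqrt\kappa/(1+\sqrt\kappa)$. Nathanson
\cite{NathansonArithmetic,NathansonExplicit} computed the limits of
symmetric $3\times3$ matrices with two distinct entries. Ekhad and
Zeilberger \cite{EkhadZeilberger} solved the general symmetric
$3\times3$ case by means of a quartic equation.

\begin{ex}\label{ex:Small}
  If $\kappa$ is rational and not a square, the conjugate of
  $\sqrt\kappa/(1+\sqrt\kappa)$ lies outside $[0,1]$. So
  $\alpha=(2-\sqrt2)/4$ does not arise from a $2\times2$ integer
  matrix. However,
  $$\Sink\begin{pmatrix}1&3&1&1\\3&1&1&1\\1&1&1&1\\1&1&1&1\end{pmatrix}
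  =\alpha\begin{pmatrix}1&3&\sqrt2&\sqrt2\\3&1&\sqrt2&\sqrt2\\
    \sqrt2&\sqrt2&2&2\\\sqrt2&\sqrt2&2&2\end{pmatrix}.$$
\end{ex}

\subsubsection{The Rowland--Wu equation}
Rowland and Wu \cite{RowlandWu} found an equation of degree 6 for
$3\times3$ matrices. They also conjectured an explicit equation of
degree $\binom{m+n-2}{m-1}$ for $m\times n$ matrices with constant row
sums and constant column sums. A proof that this equation holds is
given by Colbrook and Stepaniants
\cite[Thm.~11.1]{ColbrookStepaniants}. Such an equation bounds the
degree from above. Theorem \ref{thm:Galois} shows that it is
irreducible for generic $A$.

\subsubsection{Intersection theory}
Fang \cite{Fang} derived the upper bound $\binom{m+n-2}{m-1}$ for
arbitrary margins from the degree of the Segre variety. In algebraic
statistics, the number of complex scalings with \emph{generic} margins
is the maximum likelihood degree of a scaled Segre variety, and it
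equals this binomial coefficient when no minor of $A$ vanishes
\cite{AmendolaEtAl,ClarkeEtAl}. Proposition \ref{prop:Degree} is a
version of these counts for fixed margins.

\section{Reformulation as a cross-ratio problem}\label{sec:Reformulation}

Fix $m,n\ge2$ and positive rational margins $r,c$. Set
$$p=m+n,\qquad g=(m-1)(n-1),\qquad \ell=(r,-c)\in\Q^p.$$
Thus $\sum\ell_k=0$ and no $\ell_k$ vanishes. We split a vector
$h\in\C^p$ as $(h',h'')\in\C^m\times\C^n$. Products and quotients of
vectors are taken coordinatewise, and $\one$ is a vector of ones.

Let $X$ be the variety of complex $m\times n$ matrices $S=(s_{ij})$
with margins $r,c$ and no zero entry. It is a dense affine open subset
of an affine space of dimension $g$. Let $T\cong(\C^*)^g$ be the torus
of matrices with no zero entry whose first row and first column
consist of ones. Define
$$\CR:X\to T,\qquad \CR(S)_{ij}=\frac{s_{11}s_{ij}}{s_{i1}s_{1j}}.$$
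The same formula defines $\CR(A)$ for any matrix with no zero entry.
Two such matrices have the same image exactly when they differ by
rescaling rows and columns. Hence $\Sink_{r,c}(A)$ is the unique
positive point in the fiber of $X$ over $\CR(A)$.

Let $T^\circ\subseteq T$ be the open set where all minors are nonzero,
and let $X^\circ=\CR^{-1}(T^\circ)$.

\begin{prop}\label{prop:Degree}
  The map $\CR:X^\circ\to T^\circ$ is finite, and every fiber has
  length $N=\binom{m+n-2}{m-1}$.
\end{prop}
\begin{proof}
  For $A\in T^\circ$ and nonzero $x\in\C^m$, $y\in\C^n$, let
  $\mu_A(x,y)\in\C^p$ be the vector of row and column sums of
  $\diag(x)A\diag(y)$. Suppose $\mu_A(x,y)=0$, and let $I,J$ be the
  supports of $x,y$. Then the submatrix $A_{IJ}$ has both a nonzero
  left kernel and a nonzero right kernel. This is impossible, since
  its maximal minors are nonzero.

  Let $Z\subseteq T^\circ\times\P^{m-1}\times\P^{n-1}$ be the closed
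  subscheme on which $\mu_A(x,y)$ is a multiple $\lambda(r,c)$ of
  $(r,c)$. We have just seen that $\lambda$ is invertible on $Z$, and
  hence so are all $x_i$ and $y_j$. The map
  $(A,x,y)\mapsto\lambda^{-1}\diag(x)A\diag(y)$ is therefore an
  isomorphism $Z\to X^\circ$. Its inverse records $\CR(S)$ and the
  first column and row of $S$. So $X^\circ\to T^\circ$ is projective
  and affine, hence finite.

  The vectors $\mu_A(x,y)$ and $(r,c)$ lie in the hyperplane where the
  row sums and column sums have equal totals. Each fiber of $Z$ is
  thus cut out by $p-2$ equations of bidegree $(1,1)$. As it is
  finite, its length is $(H_1+H_2)^{p-2}=N$, where $H_1,H_2$ are the
  two hyperplane classes.
\end{proof}

Let $W$ be the space of matrices with zero row and column sums, which
is the tangent space of $X$ at every point. Under the pairing
$\sum\xi_{ij}\eta_{ij}$, the space $W^\perp$ consists of the matrices
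$(h'_i-h''_j)$ with $h\in\C^p$. In logarithmic coordinates, every
tangent space of $T$ is $\C^{m\times n}/W^\perp$, so every cotangent
space of $T$ is $W$.

\begin{lem}\label{lem:Differential}
  Let $S\in X$. The kernel of $d\CR_S$ and the annihilator of its
  image are the same subspace of $W$. It consists of the matrices
  $\eta_{ij}=s_{ij}(h'_i-h''_j)$, where $h\in\C^p$ satisfies
  \begin{equation}\label{eq:Kernel}
    Sh''=rh',\qquad S^{\mathsf T}h'=ch''.
  \end{equation}
  If $S$ is positive, this subspace is zero.
\end{lem}
\begin{proof}
  The differential sends $\xi\in W$ to the class of
  $(\xi_{ij}/s_{ij})$. As a map $W\to W^*$ it is given by the
  symmetric bilinear form $\sum\xi_{ij}\eta_{ij}/s_{ij}$, and both
  subspaces are the radical of this form. A matrix $\eta$ is in the
  radical when $(\eta_{ij}/s_{ij})\in W^\perp$ and $\eta\in W$. The
  first condition gives the stated shape, and the second is then
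  \eqref{eq:Kernel}. For positive $S$ the form is positive definite on
  real matrices.
\end{proof}

\begin{cor}\label{cor:Algebraic}
  If $A$ is positive and rational, then $\Sink_{r,c}(A)$ has algebraic
  entries.
\end{cor}
\begin{proof}
  It is an isolated point of a fiber of $\CR$ that is defined over
  $\Q$.
\end{proof}

\begin{ex}\label{ex:Cauchy}
  Suppose $h\in\C^p$ has distinct coordinates. The Cauchy matrix
  $A=(1/(h'_i-h''_j))$ has no zero minor, by Cauchy's determinant
  formula. Write
  $$\sum_k\frac{\ell_k}{t-h_k}=\frac{F(t)}{\prod_k(t-h_k)},$$
  so that $F\ne0$ and $\deg F\le p-2$. Given a factorization
  $F=F_1F_2$ with $\deg F_1\le m-1$ and $\deg F_2\le n-1$, define
  $x,y$ by
  $$\frac{F_1(t)}{\prod_i(t-h'_i)}=\sum_i\frac{x_i}{t-h'_i},\qquad
  \frac{F_2(t)}{\prod_j(t-h''_j)}=\sum_j\frac{y_j}{t-h''_j}.$$
  Taking residues of the product of these two functions gives
  $x_i(Ay)_i=r_i$ and $y_j(A^{\mathsf T}x)_j=c_j$. Thus
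  $\diag(x)A\diag(y)\in X^\circ$.

  For instance, $h=(1,3,5,-1,-3,-5)$ gives half the $3\times3$ Hilbert
  matrix. With unit margins we have $F=6(3t^4-54t^2+115)$, whose
  positive roots are $t_\pm=(9\pm\frac83\sqrt6)^{1/2}$. Assigning both
  of them to $F_1$ gives the Sinkhorn limit, with top left entry
  $\frac9{64}(t_+-1)^2(t_--1)^2\approx0.397$.
\end{ex}

\section{Proof of Theorem \ref{thm:Entries}}\label{sec:ProofEntries}

\subsection{An identity for the trace form}
Let $K$ be a number field with trace $\Tr:K\to\Q$, and let
$K_\R=K\otimes_\Q\R$. This is a product of copies of $\R$ and $\C$, in
which $K$ is dense.

\begin{prop}\label{prop:Trace}
  There are $u_1,\ldots,u_L\in K^\times$, not necessarily distinct,
  such that
  \begin{equation}\label{eq:Trace}
    \frac1L\sum_{j=1}^L\frac{\Tr(\gamma u_j)}{u_j}=\gamma
    \qquad\text{for all $\gamma\in K$.}
  \end{equation}
\end{prop}
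\begin{proof}
  For $K=\Q$ take $L=1$ and $u_1=1$, so assume $d=[K:\Q]\ge2$. Extend
  each embedding $K\to\C$ linearly to $K_\R$, and consider the
  continuous homomorphism
  $$\chi:K_\R^\times\to(\C^*)^{d(d-1)},\qquad
  \chi(u)=\bigl(\sigma(u)/\tau(u)\bigr)_{\sigma\ne\tau},$$
  where $(\sigma,\tau)$ runs over ordered pairs of distinct
  embeddings. Let $\Gamma$ be the finite group
  $\{\zeta\in K_\R:\zeta^4=1\}$. Each coordinate of $\chi$ is a
  nontrivial character of $\Gamma$. Indeed, if $\sigma,\tau$ belong to
  different factors of $K_\R$, take $\zeta$ equal to $-1$ in one of
  them and $1$ elsewhere. If $\tau=\overline\sigma$, take
  $\sigma(\zeta)=\sqrt{-1}$. It follows that
  $\sum_{\zeta\in\Gamma}\chi(\zeta)=0$.

  Let $\Pi$ be the convex hull of $\chi(K^\times)$ in the real vector
  space $\C^{d(d-1)}$. By density, $\overline\Pi$ is also the closed
  convex hull of $\chi(K_\R^\times)$. Coordinatewise multiplication by
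  $\chi(\zeta)$ therefore preserves $\overline\Pi$, and hence its
  relative interior. Averaging a relative interior point over $\Gamma$
  shows that $0$ is in the relative interior of $\overline\Pi$. A
  convex set in finite dimension has the same relative interior as its
  closure, so $0\in\Pi$.

  We thus have $u_j\in K^\times$ and real $\lambda_j\ge0$ with
  $\sum\lambda_j=1$ and $\sum\lambda_j\chi(u_j)=0$. For every
  embedding $\tau$ and every $\gamma\in K$,
  $$\tau\Bigl(\sum_j\lambda_j\frac{\Tr(\gamma u_j)}{u_j}\Bigr)
  =\sum_\sigma\sigma(\gamma)\sum_j\lambda_j
  \frac{\sigma(u_j)}{\tau(u_j)}=\tau(\gamma).$$
  So $\sum_j\lambda_j\Tr(\gamma u_j)/u_j=\gamma$ in $K_\R$. Together
  with $\sum\lambda_j=1$, this is a linear system for the $\lambda_j$
  with rational coefficients. It has a nonnegative real solution,
  hence a nonnegative rational one. Let $L$ be a common denominator
  of that solution, and list each $u_j$ exactly $L\lambda_j$ times.
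\end{proof}

Three operations on the list preserve \eqref{eq:Trace}: changing the
sign of one $u_j$, multiplying all $u_j$ by the same
$\theta\in K^\times$, and repeating the whole list several times. For
the second, apply \eqref{eq:Trace} to $\gamma\theta$.

\subsection{Construction of the matrix}

\begin{proof}[Proof of Theorem \ref{thm:Entries}]
  Clearly (iii) implies (i). Suppose (i) holds. The entries of $B$ are
  algebraic by Corollary \ref{cor:Algebraic}, and its cross-ratios are
  cross-ratios of $A$. Each row or column of $B$ omits a positive
  entry of $\Sink(A)$, so has sum less than 1. This gives (ii).

  Now assume (ii), and let $K\subset\R$ be generated by the entries
  $b_{ij}$ of $B$. Take $u_1,\ldots,u_L$ as in Proposition
  \ref{prop:Trace}, with signs chosen so that each is a positive real
  number. Fix $e\in\{0,\ldots,L-1\}$.

  Define $x_i=b_{i1}$ for $1\le i\le k$ and $x_{k+j}=b_{1j}/b_{11}$
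  for $1\le j\le l$. Append the inverses of these $k+l$ numbers,
  followed by $e$ ones. This gives a list $x_1,\ldots,x_s$ of positive
  elements of $K$, where $s=2(k+l)+e$. Let $Q$ be the symmetric
  $s\times s$ matrix with
  $$q_{i,k+j}=q_{k+j,i}=\frac{b_{11}b_{ij}}{b_{i1}b_{1j}}\in\Q
  \qquad(1\le i\le k,\ 1\le j\le l),$$
  and with all other entries equal to a rational $\epsilon>0$. Then
  $\diag(x)Q\diag(x)$ contains $B$ as a submatrix. As $\epsilon\to0$,
  each of its row sums tends to a row sum of $B$, a column sum of $B$,
  or zero. We may therefore fix $\epsilon$ so that the elements
  $$\rho_i=\frac1{x_i}-\sum_{i'}q_{ii'}x_{i'}\in K\qquad(1\le i\le s)$$
  are all positive.

  Choose a positive $\theta\in K$ close to the element of $K_\R$ that
  is $1$ in the factor given by the inclusion $K\subset\R$ and $0$ in
  the others. For any fixed $\gamma\in K$, both $\Tr(\gamma\theta)$
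  and $\Tr(\gamma\theta^2)$ are then close to the real number
  $\gamma$. After replacing each $u_j$ by $\theta u_j$, we may thus
  assume
  \begin{equation}\label{eq:Positive}
    \Tr(\rho_iu_j)>0\quad\text{and}\quad\Tr(u_ju_{j'})>0
    \qquad\text{for all $i,j,j'$.}
  \end{equation}
  Repeat the list $M$ times to obtain $u_1,\ldots,u_P$ with $P=ML$.
  Define rational matrices
  $$F_{ij}=\Tr(\rho_iu_j),\qquad G_{jj'}=\Tr(u_ju_{j'}),\qquad
  E_{jj'}=\sum_{i=1}^s\Tr(\rho_iu_j)\Tr(x_iu_{j'}),$$
  where $1\le i\le s$ and $1\le j,j'\le P$, and set
  $$A=\begin{pmatrix}Q&P^{-1}F\\
    P^{-1}F^{\mathsf T}&P^{-1}G-P^{-2}E\end{pmatrix},\qquad
  v=\Bigl(x_1,\ldots,x_s,\frac1{u_1},\ldots,\frac1{u_P}\Bigr).$$

  \begin{claim}\label{claim:Symmetric}
    The matrix $A$ is symmetric, and it is positive for all large $M$.
  \end{claim}
  \begin{proof}[Proof of Claim \ref{claim:Symmetric}]
    In $K\otimes_\Q K$ we have
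    $$\sum_i\rho_i\otimes x_i=\sum_ix_i^{-1}\otimes x_i
    -\sum_{i,i'}q_{ii'}\,x_{i'}\otimes x_i.$$
    This tensor is symmetric, because the multiset $\{x_i\}$ is stable
    under inversion and $Q$ is symmetric. Applying the linear map
    $\gamma\otimes\delta\mapsto\Tr(\gamma u_j)\Tr(\delta u_{j'})$
    shows that $E_{jj'}=E_{j'j}$. The sets of values taken by the
    entries of $F$, $G$ and $E$ do not depend on $M$, so positivity
    for large $M$ follows from \eqref{eq:Positive}.
  \end{proof}

  \begin{claim}\label{claim:Scaling}
    We have $Av=1/v$.
  \end{claim}
  \begin{proof}[Proof of Claim \ref{claim:Scaling}]
    Applying \eqref{eq:Trace} with $\gamma=\rho_i$, $u_j$ and $x_i$
    gives
    $$\frac1P\sum_j\frac{F_{ij}}{u_j}=\rho_i,\qquad
    \frac1P\sum_{j'}\frac{G_{jj'}}{u_{j'}}=u_j,\qquad
    \frac1P\sum_{j'}\frac{E_{jj'}}{u_{j'}}=\sum_iF_{ij}x_i.$$
    Hence $(Av)_i=\sum_{i'}q_{ii'}x_{i'}+\rho_i=1/x_i$ for $i\le s$,
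    and
    \[(Av)_{s+j}=\frac1P\sum_iF_{ij}x_i+u_j-\frac1P\sum_iF_{ij}x_i
    =u_j.\qedhere\]
  \end{proof}

  For large $M$, the two claims show that $\diag(v)A\diag(v)$ is
  positive and doubly stochastic. It is therefore $\Sink(A)$, and it
  contains $B$. Clearing the denominators of $A$ does not change
  $\Sink(A)$. The size of $A$ is $2(k+l)+e+ML$, and every large
  integer has this form. This proves (iii).
\end{proof}

\begin{ex}
  For $K=\Q(\sqrt2)$, the list $(1,\sqrt2)$ satisfies
  \eqref{eq:Trace}. Its trace matrix $G$ is diagonal. After
  multiplying by $\theta=1+\sqrt2$ we obtain the positive matrix
  $G=\left(\begin{smallmatrix}6&8\\8&12\end{smallmatrix}\right)$. By
  \eqref{eq:Trace}, $\Sink(G)$ has entries $G_{jj'}/(2u_ju_{j'})$. The
  top left entry is $3/\theta^2=9-6\sqrt2$, in agreement with the
  $2\times2$ formula for $\kappa=9/8$.
\end{ex}

\section{Proof of Theorem \ref{thm:Galois}}\label{sec:ProofGalois}

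We return to the notation of Section \ref{sec:Reformulation}.
Following the method of Harris \cite{Harris1979}, we show that the
monodromy group of $\CR$ is 2-transitive and contains a transposition.

\subsection{Two lemmas}

\begin{lem}\label{lem:Linear}
  Let $U,U_1$ be $m\times2$ matrices and $V,V_1$ be $n\times2$
  matrices, with $U$ and $V$ of rank 2. The system $SV=U_1$,
  $S^{\mathsf T}U=V_1$ has a solution $S$ if and only if
  $U^{\mathsf T}U_1=V_1^{\mathsf T}V$. The solutions then form an
  affine space of dimension $(m-2)(n-2)=g-p+3$.
\end{lem}
\begin{proof}
  In suitable bases the system prescribes the first two columns and
  the first two rows of $S$. The condition says that they agree where
  they overlap.
\end{proof}

\begin{lem}\label{lem:Irreducible}
  Suppose $p\ge5$. On the hyperplane
  $\{\sum\ell_kw_k=0\}\cong\P^{p-2}$ of $\P^{p-1}$, the polynomial
  $\Phi=\sum_k\ell_k\prod_{j\ne k}w_j$ is irreducible.
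\end{lem}
\begin{proof}
  If $\Phi$ factored, the common zeros of two factors would be a set
  of codimension at most 2 on which $\Phi$ and $d\Phi$ vanish. We show
  that the singular locus has codimension at least 3.

  Where exactly one coordinate vanishes, $\Phi\ne0$. Where exactly two
  coordinates $w_j,w_k$ vanish, $d\Phi$ is a nonzero multiple of
  $\ell_jdw_k+\ell_kdw_j$, which is nonzero on the hyperplane. Points
  with three or more zero coordinates have codimension 3. Where no
  coordinate vanishes, the equation reads $\sum\ell_k/w_k=0$. At a
  singular point the vector $(\ell_k/w_k^2)$ is then proportional to
  $\ell$, so all $w_k^2$ are equal. There are finitely many such
  points, and $p-2\ge3$.
\end{proof}

We write $Y\subseteq\P^{p-2}$ for the irreducible hypersurface
$\Phi=0$. It has degree $p-1$.

\subsection{Computation of the monodromy group}

\begin{proof}[Proof of Theorem \ref{thm:Galois}]
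  By Proposition \ref{prop:Degree}, the field extension $\C(X)/\C(T)$
  has degree $N$. The Galois group of its normal closure is the
  monodromy group of $\CR$ \cite{Harris1979}. We first show that this
  group is $\mathfrak{S}_N$ and that each $s_{ij}$ generates the
  extension. If $m=n=2$ both statements are clear, since $N=2$ and
  each $s_{ij}$ is a coordinate on the line containing $X$. So assume
  $p\ge5$.

  \begin{claim}\label{claim:Pairs}
    The monodromy group is 2-transitive, and each $s_{ij}$ takes $N$
    distinct values on a general fiber of $\CR$.
  \end{claim}
  \begin{proof}[Proof of Claim \ref{claim:Pairs}]
    Let $D$ be the variety of pairs of distinct points
    $S,\widetilde S\in X$ with $\CR(S)=\CR(\widetilde S)$. For such a
    pair, $\widetilde s_{ij}=s_{ij}w'_i/w''_j$ for a nonconstant
    $w\in(\C^*)^p$ that is unique up to a scalar. The margin
    conditions on $S$ and $\widetilde S$ read
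    \begin{equation}\label{eq:Pairs}
      S\one=r,\qquad S^{\mathsf T}\one=c,\qquad
      S(1/w'')=r/w',\qquad S^{\mathsf T}w'=cw''.
    \end{equation}
    If $w'$ or $w''$ were constant, these equations would make $w$
    constant. So Lemma \ref{lem:Linear} applies with $U=(\one,w')$ and
    $V=(\one,1/w'')$. Its compatibility condition is
    $$\sum_k\ell_kw_k=\sum_k\ell_k/w_k=0.$$
    Thus $D$ is an open subset of a bundle of affine spaces over an
    open subset of $Y$. It is nonempty because $N\ge2$. By Lemma
    \ref{lem:Irreducible}, $D$ is irreducible of dimension $g$ and
    dominates $Y$. Irreducibility of $D$ gives 2-transitivity.

    The equation $s_{ij}=\widetilde s_{ij}$ means $w'_i=w''_j$, and
    $Y$ is not contained in a hyperplane of $\P^{p-2}$. So this
    equation defines a subset of $D$ of dimension less than $g$, which
    does not dominate $T$.
  \end{proof}

  Let $R\subsetneq X^\circ$ be the set of critical points of $\CR$.

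  \begin{claim}\label{claim:Nonempty}
    The set $R$ is a nonempty hypersurface in $X^\circ$.
  \end{claim}
  \begin{proof}[Proof of Claim \ref{claim:Nonempty}]
    Since $R$ is the zero set of a Jacobian determinant, it suffices
    to find one point. The quadratic form $\sum\ell_kh_k^2$ is
    nondegenerate on $\C^p$, and $\one$ is isotropic. Its restriction
    to $\one^\perp=\{\sum\ell_kh_k=0\}$ has rank $p-2\ge3$, so defines
    an irreducible quadric spanning $\one^\perp$. No difference
    $h_j-h_k$ vanishes identically on $\one^\perp$. Hence there is an
    $h$ with distinct coordinates and
    $\sum\ell_kh_k=\sum\ell_kh_k^2=0$.

    Use this $h$ in Example \ref{ex:Cauchy}. Expanding at $t=\infty$
    gives $\deg F\le p-4$, so we can choose $\deg F_1\le m-2$ and
    $\deg F_2\le n-2$. Then $\sum x_i=\sum y_j=0$. For the resulting
    $S\in X^\circ$, the nonzero matrix $s_{ij}(h'_i-h''_j)=x_iy_j$
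    lies in $W$. By Lemma \ref{lem:Differential}, $S\in R$.
  \end{proof}

  In the next claim a critical point is recovered from the tangent
  hyperplane to the branch locus. This idea is familiar from
  Kapranov's study of discriminants \cite{Kapranov1991}.

  \begin{claim}\label{claim:Transposition}
    The monodromy group contains a transposition.
  \end{claim}
  \begin{proof}[Proof of Claim \ref{claim:Transposition}]
    Let $S\in R$, and let $h$ be a nonconstant solution of
    \eqref{eq:Kernel}. Then neither $h'$ nor $h''$ is constant.
    Computing $\one^{\mathsf T}Sh''$ and $h'^{\mathsf T}Sh''$ in two
    ways gives the first two identities below, and expanding the cube
    with \eqref{eq:Kernel} gives the third:
    \begin{equation}\label{eq:Moments}
      \sum_k\ell_kh_k=0,\qquad\sum_k\ell_kh_k^2=0,\qquad
      \sum_{i,j}s_{ij}(h'_i-h''_j)^3=-2\sum_k\ell_kh_k^3.
    \end{equation}
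    Call $S$ \emph{bad} if some such $h$ has $\sum\ell_kh_k^3=0$. This
    is the case whenever $h$ takes only two values, as $h^3$ is then a
    linear combination of $\one$ and $h$.

    We bound the dimension of the bad locus. Consider the nonconstant
    $h\in\C^p$ with $\sum\ell_kh_k^a=0$ for $a=1,2,3$. Where $h$ takes
    at least three values, these equations have independent
    differentials, by Vandermonde's determinant. The vectors with two
    values form a set of dimension $2\le p-3$. So the solutions form a
    set of dimension at most $p-3$. For each of them, Lemma
    \ref{lem:Linear} with $U=(\one,h')$ and $V=(\one,h'')$ confines
    $S$ to dimension $g-p+3$. The two-dimensional family $ah+b\one$
    with $a\ne0$ gives the same matrices $S$. The bad locus thus has
    dimension at most $g-2$.

    As $\CR$ is finite on $X^\circ$, the set $\Delta=\CR(R)$ is a
    hypersurface in $T^\circ$. Let $z$ be a general point of a
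    component of $\Delta$. No point of $R$ over $z$ is bad. By generic
    smoothness, at each $S\in R$ over $z$ the image of $d\CR_S$
    contains the tangent hyperplane of $\Delta$, and so equals it. Let
    $\eta\in W$ be a nonzero conormal vector to $\Delta$ at $z$. By
    Lemma \ref{lem:Differential}, this one vector spans $\ker d\CR_S$
    for every such $S$.

    Suppose two distinct points $S,\widetilde S\in R$ lie over $z$.
    Let $w$ be as in \eqref{eq:Pairs}, and let $h,\widetilde h$
    represent $\eta$ at $S,\widetilde S$. Then
    $$h'_i-h''_j=\frac{w'_i}{w''_j}\,
    (\widetilde h'_i-\widetilde h''_j).$$
    Both sides are matrices of rank 2. Comparing their row spaces and
    column spaces gives $1/w''=\alpha h''+\beta\one$ and
    $w'=\gamma h'+\delta\one$. Here $\alpha\gamma\ne0$, since $w'$ and
    $w''$ are nonconstant. By \eqref{eq:Pairs} and \eqref{eq:Kernel},
    $$r/w'=S(1/w'')=r(\alpha h'+\beta\one),\qquad
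    cw''=S^{\mathsf T}w'=c(\gamma h''+\delta\one).$$
    Therefore $(\alpha h_k+\beta)(\gamma h_k+\delta)=1$ for all $k$.
    So $h$ takes only two values and $S$ is bad, a contradiction.

    Let $S$ be the unique critical point over $z$. The fiber has a
    one-dimensional tangent space at $S$, so its local ring there is
    $\C[t]/(t^\nu)$ with $\nu\ge2$. Suppose $\nu\ge3$. Then for some
    $f\in\C^p$ the matrix with entries
    $$s_{ij}\exp\bigl(t(h'_i-h''_j)+t^2(f'_i-f''_j)\bigr)$$
    has margins $r,c$ modulo $t^3$. Its coefficient of $t^2$ lies in
    $W$, so pairs to zero with $(h'_i-h''_j)$. That is,
    $$\frac12\sum_{i,j}s_{ij}(h'_i-h''_j)^3
    +\sum_{i,j}\eta_{ij}(f'_i-f''_j)=0.$$
    The second sum vanishes because $\eta\in W$. By \eqref{eq:Moments}
    the point $S$ is bad, again a contradiction.

    The fiber over $z$ therefore has one double point and $N-2$
    reduced points. Over a small ball around $z$, the smooth variety
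    $X^\circ$ is a disjoint union of $N-2$ copies of the ball and one
    connected branched double cover. Some loop in this ball exchanges
    the two sheets of the double cover and fixes all other sheets.
  \end{proof}

  A 2-transitive group containing a transposition is the full
  symmetric group. By Claim \ref{claim:Pairs}, the minimal polynomial
  $f_{ij}$ of $s_{ij}$ over $\C(T)$ thus has degree $N$ and Galois
  group $\mathfrak{S}_N$. As $\CR$ is defined over $\Q$, the
  coefficients of $f_{ij}$ lie in $\Q(T)$, and its Galois group over
  $\Q(T)$ contains the one over $\C(T)$. Adjoining the entries of the
  first row and column of $A$ is a purely transcendental extension,
  which changes neither group. This proves the first assertion.

  For the second we use Cohen's form of Hilbert's irreducibility
  theorem \cite[Thm.~2.1]{Cohen1981}. It states that a polynomial in
  $\Z[a_1,\ldots,a_s][t]$ retains its Galois group over
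  $\Q(a_1,\ldots,a_s)$ under all but $O(H^{s-1/2}\log H)$ integer
  specializations with $|a_i|\le H$. Apply this to each $f_{ij}$ after
  clearing denominators. Discard also the $O(H^{mn-1})$ matrices at
  which a leading coefficient or a discriminant vanishes. For each
  remaining $A$, the $(i,j)$ entry of $\Sink_{r,c}(A)$ is a root of a
  rational polynomial of degree $N$ with Galois group
  $\mathfrak{S}_N$.
\end{proof}

\section{Some analysis of the matrix size}\label{sec:Analysis}

For an algebraic number $\alpha\in(0,1)$, let $n(\alpha)$ be the least
size of a positive integer matrix whose Sinkhorn limit has $\alpha$ as
an entry. It is finite by Theorem \ref{thm:Entries}. Theorem
\ref{thm:Galois} gives numbers of arbitrarily large degree $d$ with
$n(\alpha)=O(\log d)$. Other numbers of the same degree need much
larger matrices.

\begin{prop}\label{prop:Size}
  For every $d\ge1$ there is an algebraic number $\alpha\in(0,1)$ of
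  degree $d$ with $n(\alpha)\ge1+\sqrt d$.
\end{prop}
\begin{proof}
  Fix $n\ge2$ with $(n-1)^2<d$, and take $m=n$ and unit margins. Let
  $X^{\mathrm{et}}\subseteq X$ be the open set where $\CR$ is \'etale.
  Its $d$-fold fiber product over $T$ has dimension $(n-1)^2$.

  Suppose $\alpha$ has degree $d$ and is an entry of $\Sink(A)$ for a
  positive integer $n\times n$ matrix $A$. After permuting rows and
  columns, it is the top left entry. By Lemma \ref{lem:Differential},
  $\Sink(A)$ lies in $X^{\mathrm{et}}$. So do its Galois conjugates,
  and all of them lie over $\CR(A)$. Hence the monic minimal
  polynomial of $\alpha$ is in the image of the fiber product under
  $$(S^{(1)},\ldots,S^{(d)})\mapsto\prod_{a=1}^d
  \bigl(t-s^{(a)}_{11}\bigr).$$
  Letting $n$ vary, we find one proper subvariety of the space of
  monic polynomials of degree $d$ that contains all these minimal
  polynomials.

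  The real monic polynomials with $f(0)f(1)<0$ form a nonempty open
  set. The irreducible rational ones are dense in it, by Eisenstein's
  criterion and weak approximation. One of them avoids the subvariety,
  and we take $\alpha$ to be a root of it in $(0,1)$.
\end{proof}

\begin{question}
  Our construction does not bound $n(\alpha)$ in terms of the degree
  of $\alpha$, since $L$ depends on the field and $M$ depends on
  $\alpha$ itself. Does such a bound exist? In particular, is
  $n(\alpha)$ bounded as $\alpha$ ranges over the cubic numbers in
  $(0,1)$?
\end{question}

\end{document}
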